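\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\mathrm{Ent}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Stochastic Volterra equations with large nonlinearities]{Limit distributions of stochastic Volterra equations with large nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H20; 60G22; Secondary 45D05; 60B10}
\keywords{stochastic Volterra equation; limit distribution; generalised coupling; relative entropy; power-law memory}

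\begin{abstract}
We prove that solutions of stochastic Volterra equations in Hilbert spaces with non-degenerate noise converge in law as soon as their second moments stay bounded. The Lipschitz constants of the coefficients are arbitrary, and the memory may decay polynomially. For multiplicative noise, the drift and the noise share a general kernel whose resolvent has square integrable tails. For additive noise we treat all pairs of Riemann--Liouville kernels for which the linear equation has a limit, namely $\alpha\in(0,2)$ and $1/2<\beta<\alpha+1/2$. Two limit distributions agree precisely when the forcing terms have the same limit. A growth condition at infinity gives bounded moments and convergence in Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. We are concerned with the long-time behaviour of the equation
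\begin{equation}\label{eq:SVE}
u(t)=g(t)+\int_0^tk(t-s)\big(Au(s)+F(u(s))\big)ds+\int_0^th(t-s)\sigma(u(s))dW_s
\end{equation}
in a Hilbert space, where $A$ is a linear operator and $k,h$ are scalar kernels. The guiding example is
\begin{equation}\label{eq:frac}
k(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad h(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}.
\end{equation}
Following Bianchi, Bonaccorsi and Friesen \cite{BBF}, we introduce the resolvents $E_\rho=\rho+A(k*E_\rho)$, $\rho\in\{k,h\}$, and work with the mild formulation
\begin{equation}\label{eq:mild}
u(t;\xi)=\xi(t)+\int_0^tE_k(t-s)F(u(s;\xi))ds+\int_0^tE_h(t-s)\sigma(u(s;\xi))dW_s .
\end{equation}
Equation \eqref{eq:SVE} corresponds to $\xi=g+A(E_k*g)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_{\HS}$ for the norm of the space $L_2$ of Hilbert--Schmidt operators. Our standing assumptions are as follows.
\begin{enumerate}
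\item[(A1)] $V,H_F,H_\sigma$ are separable Hilbert spaces, $E_k:(0,\infty)\to L(H_F,V)$ and $E_h:(0,\infty)\to L(H_\sigma,V)$ are strongly measurable, and $\|E_k\|\in L^1(\R_+)$.
\item[(A2)] $F:V\to H_F$ is Lipschitz, $\sigma:V\to L(U,H_\sigma)$ is strongly continuous, and for some $K\in L^2(\R_+)$
\[
\|E_h(t)\sigma(0)\|_{\HS}\le K(t),\qquad \|E_h(t)(\sigma(x)-\sigma(y))\|_{\HS}\le K(t)\|x-y\|.
\]
\end{enumerate}
This covers the setting of the limit theorems in \cite{BBF}, once the coefficients there are restricted to $V$.

For $p\ge2$, a $\mathcal B(\R_+)\otimes\F_0$-measurable forcing term $\xi$ is called \emph{$p$-admissible} if $\sup_t\|\xi(t)\|_p<\infty$ and $\|\xi(t)-\xi(\infty)\|_p\to0$ for some deterministic $\xi(\infty)\in V$. For $p=2$ we just say \emph{admissible}. Picard iteration then gives a unique solution of \eqref{eq:mild} that is locally bounded in $L^p$, see \cite[Section 4]{BBF}. We use the version that satisfies \eqref{eq:mild} a.s.\ for every $t$, and call it \emph{bounded} if $\sup_t\|u(t;\xi)\|_2<\infty$.

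\subsection{Limit distributions}
The main theorem of \cite{BBF} provides a limit of $u(t;\xi)$ in the Wasserstein distance $W_2$ when
\begin{equation}\label{eq:BBF}
6\,C_F^2\|E_k\|_{L^1}^2+3\,\|K\|_{L^2}^2<1 .
\end{equation}
This inequality is needed twice, with $(C_F,K)$ the linear growth bounds and with $(C_F,K)$ the Lipschitz bounds of the coefficients, see \cite[Theorems 1.1 and 5.4]{BBF}. Small nonlinearities are also required in the subsequent work \cite{BBCF}. Such conditions make the dynamics contractive and exclude, for instance, double-well drifts.

Other results rely on special structure. Regular kernels are treated in \cite{BDK}, and affine drifts in \cite{FJ,GP}. For the overdamped fractional Langevin equation, the nonlinear case was left open in \cite{LLL}, and a unique limit was obtained for strongly convex potentials in \cite{LL}. Non-contractive equations on $\R^d$ with additive fractional noise but no memory in the drift ($\alpha=1$) were treated by Hairer \cite{Hai}. Closest to our work, Hamaguchi \cite{Ham} replaces smallness by uniform ellipticity and a Lyapunov condition, and proves exponential ergodicity of a Markovian lift. His result concerns equations on $\R^d$ with exponentially decaying kernels. As he points out, it does not apply to \eqref{eq:frac}.

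We remove the smallness assumption while keeping power-law memory and infinite dimensions. Call a pair $(a,b)$ of nonnegative functions on $\R_+$ \emph{subcritical} if
\[
\|a\|_{L^1}+\|b\|_{L^2}<1 .
\]
The next conditions ask for contraction only in those directions that the noise does not reach.
\begin{enumerate}
\item[(B1)] There is a separable Hilbert space $H_0$, continuously embedded in $H_F$ and $H_\sigma$, on which $E_k(t)=E_h(t)$. Moreover, there is a bounded, strongly measurable map $\sigma^-:V\to L(H_0,U)$ with $\sigma(x)\sigma^-(x)y=y$ for $x\in V$, $y\in H_0$.
\item[(B2)] $F=F_0+F_1$ and $\sigma=\sigma_0+\sigma_1$, where $F_1:V\to H_0$ and $\sigma_1:V\to L_2(U,H_0)$ are Lipschitz with arbitrary constants, and for some subcritical pair $(a,b)$
\begin{align*}
\|E_k(t)(F_0(x)-F_0(y))\|&\le a(t)\|x-y\|,\\
\|E_h(t)(\sigma_0(x)-\sigma_0(y))\|_{\HS}&\le b(t)\|x-y\|.
\end{align*}
\item[(B3)] Either $H_0=\{0\}$, or the function
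\[
m(t)=\Big(\int_t^\infty\|E_k(r)\|dr\Big)^2+\int_t^\infty K(r)^2dr
\]
belongs to $L^1(\R_+)$.
\end{enumerate}
Boundedness of solutions will follow from a condition that involves only large states.
\begin{enumerate}
\item[(G$_p$)] There are $R_0>0$ and a subcritical pair $(a,b)$ such that, for $\|x\|\ge R_0$,
\[
\|E_k(t)F(x)\|\le a(t)\|x\|,\qquad \sqrt{p-1}\,\|E_h(t)\sigma(x)\|_{\HS}\le b(t)\|x\|.
\]
\end{enumerate}

\begin{Theorem}[general case]\label{thm:1}
Assume (A1), (A2) and (B1)--(B3).
\begin{enumerate}
\item[(a)] If $\xi$ is admissible and $u(\cdot;\xi)$ is bounded, then $u(t;\xi)$ converges in law, as $t\to\infty$, to a probability measure $\pi_\xi$ on $V$ with finite second moment.
\item[(b)] For two such forcing terms, $\pi_{\xi}=\pi_{\eta}$ if and only if $\xi(\infty)=\eta(\infty)$.
\item[(c)] Let $p\ge2$, assume (G$_p$), and let $\xi$ be $p$-admissible. Then $\sup_t\|u(t;\xi)\|_p<\infty$ and $W_p(u(t;\xi),\pi_\xi)\to0$.
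\end{enumerate}
\end{Theorem}

With $H_0=\{0\}$ there is no restriction on the noise or on the relation between $k$ and $h$. In this case we recover the convergence in \cite[Theorem 1.1(c)]{BBF}, with \eqref{eq:BBF} relaxed to $C_F\|E_k\|_{L^1}+\|K\|_{L^2}<1$. The constant $1$ is optimal by Example \ref{ex:sharp}. At the other extreme, for uniformly elliptic equations on $\R^d$ with $h=k$, condition (B2) holds for all Lipschitz coefficients.

For fractional kernels and additive noise we can let $k$ and $h$ differ, and nothing beyond Lipschitz continuity is asked of the drift.

\begin{Theorem}[additive noise]\label{thm:2}
Let $V=H_F=H_\sigma=H$, and let $A$ be self-adjoint with an orthonormal basis of eigenvectors and eigenvalues $-\mu_n$, where $0<\mu_1\le\mu_2\le\cdots$. Let $k,h$ be given by \eqref{eq:frac} with $\alpha\in(0,2)$ and
\begin{equation}\label{eq:range}
\frac12<\beta<\alpha+\frac12,\qquad \sum_n\mu_n^{-(2\beta-1)/\alpha}<\infty .
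\end{equation}
Let $\sigma\equiv\Sigma\in L(U,H)$ be surjective. Then assertions (a)--(c) of Theorem \ref{thm:1} hold for every Lipschitz map $F:H\to H$. Moreover, (G$_p$) holds for all $p\geq2$ if
\begin{equation}\label{eq:growth}
\|E_k\|_{L^1}\limsup_{\|x\|\to\infty}\frac{\|F(x)\|}{\|x\|}<1 .
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem:range}
The range \eqref{eq:range} cannot be enlarged. By Plancherel's identity and scaling,
\[
\int_0^\infty\|E_h(t)\|_{\HS}^2dt=\frac1{2\pi}\int_\R\frac{|r|^{2(\alpha-\beta)}}{|1+(ir)^\alpha|^2}dr\;\sum_n\mu_n^{-(2\beta-1)/\alpha}.
\]
This is finite exactly under \eqref{eq:range}. Otherwise the Gaussian solution for $F=0$, $\xi=0$ is either undefined or not tight.
\end{Remark}

\begin{Remark}
We do not obtain rates of convergence. Multiplicative noise with fractional kernels of different orders is covered only in the contractive case $H_0=\{0\}$. Condition (B3) is an analogue of the square summability criterion of Johansson and \"Oberg \cite{JO} for chains with infinite memory, and we do not know whether it is sharp here.
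\end{Remark}

\subsection{Method of proof}
We steer one solution towards another by a Girsanov shift of finite energy. This is the idea of generalised couplings \cite{HMS,KS,BKS}, which is applied to Volterra equations in \cite{Ham}. Controlling only the non-contracting modes is also classical in that literature. There, a shift is turned into convergence by means of the Markov property. Here we instead start shifts at many different times and average their densities. These densities, minus one, are martingale differences, so their average is close to one. The averaged shift therefore hardly changes the law, and no lift, recurrence estimate or compactness is needed.

For $\beta\le\alpha-\frac12$ there is a further obstruction. The noise is so weak at low frequencies that it can imitate an integrable force at finite cost only if the force has integral zero. We arrange this by perturbing both solutions in an anticipating way, with parameters found by Brouwer's theorem.

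\subsection{Structure of this work}
Section \ref{sec:ex} gives examples and Section \ref{sec:mom} gives moment bounds. The averaging argument and the proof of Theorem \ref{thm:1} occupy Section \ref{sec:lim}. Theorem \ref{thm:2} is proved in Section \ref{sec:frac}. The appendix contains a Volterra inequality and bounds for fractional resolvents.

\section{Examples}\label{sec:ex}

\subsection{Finite-dimensional case}

\begin{Example}[multiplicative noise]
Let $V=\R^d$, $A=-\mu<0$ and $\alpha=\beta\in(\frac12,2)$. Let $F,\sigma$ be Lipschitz with $\sigma\sigma^\top\ge cI$ for some $c>0$. Take $H_0=\R^d$, $F_1=F$, $\sigma_1=\sigma$ and $a=b=0$. By \eqref{eq:ML}, $m(t)=O(t^{-2\alpha})$, which is integrable. Hence every bounded solution with admissible forcing converges in law.
\end{Example}

\begin{Example}[multi-well drift]
Let $\alpha\in(0,1]$ and $\frac12<\beta<\alpha+\frac12$. Let $f:\R^d\to\R^d$ be Lipschitz with $\langle x,f(x)\rangle\le-c|x|^2$ for large $|x|$, where $c>0$, and consider
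\[
u=x_0+k*f(u)+h*dW .
\]
Put $A=-\mu$ and $F(x)=f(x)+\mu x$. Then $E_k\ge0$, $\|E_k\|_{L^1}=1/\mu$, and $|F(x)|^2\le(\mu^2-2c\mu+C)|x|^2$ for large $|x|$. Thus \eqref{eq:growth} holds for large $\mu$. Since $\xi(t)=E_{\alpha,1}(-\mu t^\alpha)x_0\to0$, the solution converges in every $W_p$ to a law that does not depend on $x_0$. For $\beta=(1+\alpha)/2$ and gradient $f$, this is the model of \cite{LLL,LL} with Riemann--Liouville noise, and no convexity is needed.
\end{Example}

\begin{Example}[degenerate noise]\label{ex:sharp}
Let $V=\R$, $E_k(t)=e^{-t}$, $\sigma=0$ and $F(x)=\max(-\e,\min(x,\e))$. For $|x|\le\e$, the forcing $\xi(t)=xe^{-t}$ tends to zero and gives $u\equiv x$. So (b) can fail when $\|a\|_{L^1}+\|b\|_{L^2}=1$ in (B2), however small the linear growth constant is.
\end{Example}

\subsection{Infinite-dimensional case}

\begin{Example}[fractional heat equation]
Let $A$ be the Dirichlet Laplacian on $H=U=L^2((0,\pi)^d)$ and $F(u)=f\circ u$, where $f$ is bounded and Lipschitz. For space-time white noise, $\Sigma=I$, condition \eqref{eq:range} reads
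\[
\frac12+\frac{\alpha d}4<\beta<\alpha+\frac12 .
\]
In this range Theorem \ref{thm:2} gives convergence in $W_p$ for all $p$-admissible $\xi$. In \cite[Section 2.2]{BBF}, both $f$ and its Lipschitz constant have to be small.

Now let $d=1$, $\alpha=\beta\in(\frac23,2)$ and $\sigma(u)w=(\widetilde f\circ u)w$, where $\widetilde f$ is Lipschitz and lies between two positive constants. Let $P_n$ project onto the first $n$ eigenfunctions, and take $H_0=P_nH$, $F_1=P_nF$, $\sigma_1=P_n\sigma$. The eigenfunctions are uniformly bounded, so we may use $a=C\|E_k(I-P_n)\|$ and $b=C\|E_k(I-P_n)\|_{\HS}$ with $C$ independent of $n$. This pair is subcritical for large $n$. Again $m(t)=O(t^{-2\alpha})$, and (G$_p$) holds because the coefficients are bounded. Hence Theorem \ref{thm:1} applies to all such $f,\widetilde f$.
\end{Example}

\section{Global moment bounds}\label{sec:mom}

We use the inequality $\|\int\phi\,dW\|_q^2\le(q-1)\int\|\,\|\phi(r)\|_{\HS}\|_q^2dr$ for $q\ge2$. It follows from It\^o's formula for the $q$-th power of the norm and H\"older's inequality.

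\begin{Proposition}\label{prop:mom}
Assume (A1), (A2), (G$_p$), and let $\xi$ be $p$-admissible. Then $u(\cdot;\xi)=X+Y$, where $X$ is bounded in $L^q$ for some $q>p$, while $Y$ is bounded in $L^p$ and $\|Y(t)\|_p\to0$.
\end{Proposition}

\begin{proof}
Let $\lambda_r(x)=\1_{\{\|u(r)\|\ge R_0\}}\langle u(r),x\rangle/\|u(r)\|^2$, and define a linear operator on adapted processes by
\[
\mathcal Lx(t)=\int_0^t\lambda_r(x(r))E_k(t-r)F(u(r))dr+\int_0^t\lambda_r(x(r))E_h(t-r)\sigma(u(r))dW_r .
\]
Then $u=\xi+\zeta+\mathcal Lu$, where $\zeta$ consists of the two integrals in \eqref{eq:mild} restricted to $\{\|u(r)\|<R_0\}$. In particular, $\zeta$ is bounded in every $L^q$. By (G$_p$),
\[
\|\mathcal Lx\|_q\le a*\|x\|_q+\Big(\frac{q-1}{p-1}\,b^2*\|x\|_q^2\Big)^{1/2}.
\]
For $q=p$ and for some $q>p$, the operator $\mathcal L$ is therefore a strict contraction in the norm $\sup_t\|x(t)\|_q$, both on $\R_+$ and on each $[0,T]$. Hence $u=X+Y$ with $X=(I-\mathcal L)^{-1}(\xi(\infty)+\zeta)$ and $Y=(I-\mathcal L)^{-1}(\xi-\xi(\infty))$. Lemma \ref{lem:gain} gives $\|Y(t)\|_p\to0$.
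\end{proof}

\section{Limit distributions}\label{sec:lim}

\subsection{Reduction to a comparison of two solutions}\label{sec:red}
Assume (A1) and (A2). Fix admissible $\xi_1,\xi_2$ with the same limit $\xi(\infty)$ and with bounded solutions. For $V$-valued random variables, let $d(X,Y)$ be the supremum of $|\E f(X)-\E f(Y)|$ over all $1$-Lipschitz $f$ with $|f|\le1$. This defines a complete metric for weak convergence of laws.

We work on a product space $\Omega=\Omega_-\times\Omega_+$. The first factor carries $\xi_1,\xi_2$ and an independent Wiener process $(W_t)_{t\le0}$. The second is the canonical path space of $(W_t)_{t\ge0}$. For $t\ge0$, let $\F_t$ be generated by $\omega_-$ and $W|_{[0,t]}$. Given $\tau_1,\tau_2>0$, let $u_i$ solve
\begin{equation}\label{eq:ui}
u_i(t)=\xi_i(\tau_i+t)+\int_{-\tau_i}^tE_k(t-r)F(u_i(r))dr+\int_{-\tau_i}^tE_h(t-r)\sigma(u_i(r))dW_r .
\end{equation}
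Then $u_i(T)$ has the law of $u(T+\tau_i;\xi_i)$. In both theorems it suffices to show that
\begin{equation}\label{eq:goal}
\inf_{T>0}\ \limsup_{\tau_1,\tau_2\to\infty}d(u_1(T),u_2(T))=0 .
\end{equation}

Indeed, \eqref{eq:goal} says that $d(u(t;\xi_1),u(t';\xi_2))\to0$ as $t,t'\to\infty$. With $\xi_1=\xi_2$ this gives (a), by completeness and Fatou's lemma. In general it gives $\pi_{\xi_1}=\pi_{\xi_2}$. For the converse in (b), take expectations in \eqref{eq:mild} and let $t\to\infty$. Since second moments are bounded, we find
\[
\xi(\infty)=\int x\,\pi_\xi(dx)-\int_0^\infty E_k(r)dr\int F\,d\pi_\xi .
\]
Finally, (c) follows from (a) and Proposition \ref{prop:mom}: the process $X$ converges in law to $\pi_\xi$, and $\|X(t)\|^p$ is uniformly integrable.

From now on, $o(1)$ refers to the limit $\tau_1,\tau_2\to\infty$ for fixed $T$, uniformly in time variables from $[0,T]$. Constants $C$ depend neither on $T$, nor on the time $s\in[0,T]$ introduced below, nor on $\tau_1,\tau_2$, provided the latter are large enough in terms of $T$.

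\subsection{Averaging of controls}
Let $\mathfrak m$ be an auxiliary random variable, independent of everything else. A \emph{control} is a measurable $U$-valued process $v$ on $\R_+$, possibly depending on $\mathfrak m$, with $\int_0^\infty\|v\|^2dt<\infty$ a.s. It need not be adapted. Let $\P^v$ be the law of $(\omega_-,W+\int_0^\cdot v\,dr)$ on $\Omega$.

If $\P^v\ll\P$, we write $u_i^v$ for $u_i$ evaluated at this shifted path. Thus $u_i^v$ has the law of $u_i$ under $\P^v$. Stochastic integrals commute with absolutely continuous adapted shifts. Integrals of deterministic integrands commute with all absolutely continuous shifts, as one sees by approximation with step functions. Hence, if $v$ is adapted or $\sigma$ is constant, $u_i^v$ solves \eqref{eq:ui} with $dW$ replaced by $dW+v\,dr$. By localisation and Gronwall's lemma, the solution of this equation is pathwise unique.

Let $t\ge0$, and suppose that $v\1_{[0,r]}$ is $\F_r\vee\sigma(\mathfrak m)$-measurable for each $r\ge t$. Then the relative entropy satisfies
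\begin{equation}\label{eq:ent}
\Ent\big(\P^v\,|\,\P^{v\1_{[0,t]}}\big)\le\frac12\,\E\int_t^\infty\|v(r)\|^2dr .
\end{equation}
This is the usual entropy bound for an adapted shift of a Wiener process \cite[Theorem A.2]{BKS}, applied conditionally on $\F_t\vee\sigma(\mathfrak m)$. We combine it with the inequalities
\begin{equation}\label{eq:pinsker}
\|Q-Q'\|\le\sqrt{2\,\Ent(Q|Q')},\qquad Q\le RQ'+\frac{\Ent(Q|Q')+1}{\log R}\quad(R>1).
\end{equation}
Here $\|Q-Q'\|$ is the total mass of $|Q-Q'|$, and inequalities between measures are meant to hold on every event. The first bound is Pinsker's. The second is Markov's inequality for $\log^+(dQ/dQ')$ under $Q$.

We say that $v$ is an \emph{$(R,\e)$-control on $[s,t]$} if it vanishes outside $[s,t]$, is $\F_t\vee\sigma(\mathfrak m)$-measurable, and satisfies $\P^v\ll\P$ and $\P^v\le R\P+\e$.

\begin{Lemma}\label{lem:avg}
Let $0\le t_0<\dots<t_n$, and let $v_j$ be an $(R,\e)$-control on $[t_{j-1},t_j]$ for each $j$. Then
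\[
\Big\|\P-\frac1n\sum_{j=1}^n\P^{v_j}\Big\|\le2\e+\sqrt{R/n}.
\]
\end{Lemma}

\begin{proof}
Let $D_j=d\P^{v_j}/d\P$. Under $\P^{v_j}$, the increments after $t_j$ form a Wiener process independent of $\F_{t_j}$, so $D_j$ is $\F_{t_j}$-measurable. Since $\P^{v_j}=\P$ on $\F_{t_{j-1}}$, we have $\E[D_j|\F_{t_{j-1}}]=1$. Moreover,
\[
\E(D_j-R)^+=\P^{v_j}(D_j>R)-R\,\P(D_j>R)\le\e .
\]
Put $M_j=D_j\wedge R-\E[D_j\wedge R\,|\F_{t_{j-1}}]$. Then $\E|D_j-1-M_j|\le2\e$. The $M_j$ are orthogonal and $\E M_j^2\le R$, which gives the claim.
\end{proof}

\begin{Proposition}\label{prop:crit}
Suppose that for each $\e>0$ there are $R,L>0$ with the following property. For every $T\ge L$, all sufficiently large $\tau_1,\tau_2$, and every $s\in[0,T-L]$, there are $(R,\e)$-controls $v_1,v_2$ on $[s,s+L]$ with $d(u_1^{v_1}(T),u_2^{v_2}(T))\le\e$. Then \eqref{eq:goal} holds.
\end{Proposition}

\begin{proof}
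Take $n\ge R/\e^2$ and $T=nL$. Let $v_{1,j},v_{2,j}$ be the controls for $s=(j-1)L$. For $|f|\le1$, Lemma \ref{lem:avg} gives
\[
\Big|\E f(u_i(T))-\frac1n\sum_{j=1}^n\E f(u_i^{v_{i,j}}(T))\Big|\le3\e,\qquad i=1,2 .
\]
Hence $d(u_1(T),u_2(T))\le7\e$ for all large $\tau_1,\tau_2$.
\end{proof}

\begin{Corollary}\label{cor:crit}
Let $g_1,g_2$ be nonnegative functions with $g_1(t)\to0$ as $t\to\infty$ and $g_2\in L^1(\R_+)$. Suppose that for every $T$, all large $\tau_1,\tau_2$, and every $s\in[0,T]$, there is an adapted control $v$, vanishing outside $[s,T]$, with
\[
\|u_1^v(T)-u_2(T)\|_2\le g_1(T-s)+o(1),\qquad \|v(s+t)\|_2^2\le g_2(t)+o(1).
\]
Then \eqref{eq:goal} holds.
\end{Corollary}

\begin{proof}
Take $v_1=v\1_{[s,s+L]}$ and $v_2=0$. For large $\tau_i$ we have $\E\int\|v\|^2dt\le\|g_2\|_{L^1}+1$. By \eqref{eq:ent} and \eqref{eq:pinsker}, $v_1$ is an $(R,\e)$-control with $R$ depending only on $\e$ and $g_2$, and
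\[
d(u_1^{v_1}(T),u_2(T))\le\Big(\int_L^\infty g_2\,dt\Big)^{1/2}+\sup_{t\ge L}g_1(t)+o(1).
\]
For large $L$, Proposition \ref{prop:crit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Let $E(t)$ be the common restriction of $E_k(t)$ and $E_h(t)$ to $H_0$. Since $E(t)=E_h(t)\sigma(0)\sigma^-(0)$, we have $E\in L^2(\R_+;L_2(H_0,V))$. So $E*\varphi\to E$ in this space for $\varphi=n\1_{[0,1/n]}$ and $n\to\infty$. Fix $n$ so large that $(a,\widetilde b)$ is subcritical, where
\[
\widetilde b=b+\mathrm{Lip}(\sigma_1)\|E-E*\varphi\|.
\]

Fix $s\in[0,T]$. For $t\ge s$, let $\zeta(t)$ be the difference of the right-hand sides of \eqref{eq:ui} for $i=1$ and $i=2$, with all integrals stopped at $r=s$. Both solutions are bounded and $\xi_1(\infty)=\xi_2(\infty)$. Therefore
\[
\|\zeta(s+t)\|_2^2\le Cm(t)+o(1).
\]
For a coefficient $G$, write $\Delta G=G(u_2+z)-G(u_2)$. Let $z$ be the solution on $[s,T]$ of the Lipschitz Volterra equation
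\begin{align*}
z(t)=\zeta(t)&+\int_s^tE_k(t-r)\Delta F_0(r)dr\\
&+\int_s^t\big[E_h(t-r)\Delta\sigma_0(r)+(E-E*\varphi)(t-r)\Delta\sigma_1(r)\big]dW_r .
\end{align*}
Define
\[
w(t)=-\Delta F_1(t)-\int_s^t\varphi(t-r)\Delta\sigma_1(r)dW_r\in H_0,\qquad v=\1_{[s,T]}\,\sigma^-(u_2+z)w .
\]
By the stochastic Fubini theorem, with all convolutions taken from time $s$,
\[
z=\zeta+E_k*\Delta F+E_h*\Delta\sigma\,dW+E_h*w .
\]
As $w=\sigma(u_2+z)v$, pathwise uniqueness yields $u_1^v=u_2+z$ on $[s,T]$.

Let $x(t)=\|z(s+t)\|_2$. Minkowski's inequality and the It\^o isometry give
\[
x\le\|\zeta(s+\cdot)\|_2+a*x+(\widetilde b^2*x^2)^{1/2},\qquad \|v(s+\cdot)\|_2^2\le C(x^2+\varphi^2*x^2).
\]
By Lemma \ref{lem:gain}, $x^2\le C(m+\varrho*m)+o(1)$ for a fixed $\varrho\in L^1(\R_+)$. The function $m$ is bounded and tends to zero, and hence so does $m+\varrho*m$. By (B3), either this function is integrable or $v=0$. Corollary \ref{cor:crit} gives \eqref{eq:goal}. \qed

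\section{Fractional kernels}\label{sec:frac}

In this section we prove Theorem \ref{thm:2}. Conditions (A1) and (A2) follow from \eqref{eq:ML} and Remark \ref{rem:range}. Under \eqref{eq:growth}, condition (G$_p$) holds with $b=\sqrt{p-1}\,K/R_0$ and $R_0$ large. It remains to prove \eqref{eq:goal}.

Let $\ell>0$ be a Lipschitz constant of $F$, let $\Sigma^-$ be a bounded right inverse of $\Sigma$, and let $P_n$ project onto the first $n$ eigenvectors. Put $\gamma=\alpha-\beta$. All functions below vanish near $-\infty$, kernels vanish on $(-\infty,0)$, and convolutions are taken over $\R$. For $\theta\in\R$, let $D^\theta$ be the Riemann--Liouville operator with Laplace symbol $\lambda^\theta$. The Laplace transforms of the resolvents are
\begin{equation}\label{eq:laplace}
\widehat E_k(\lambda)=(\lambda^\alpha-A)^{-1},\qquad \widehat E_h(\lambda)=\lambda^\gamma(\lambda^\alpha-A)^{-1}.
\end{equation}

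Set $B=\1_{[-\tau_1,\infty)}F(u_1)-\1_{[-\tau_2,\infty)}F(u_2)$. On $\R_+$ we have $u_1-u_2=e+E_k*B$. Here $e$ is the difference of the forcing terms plus the contribution of the noise between the two starting times. Thus $e$ is $\F_0$-measurable and $\sup_{t\ge0}\|e(t)\|_2=o(1)$.

Add $e$ to the forcing term of $u_2$ on $\R_+$. By Gronwall's lemma, this changes $u_2(t)$, $t\le T$, by $o(1)$ in $L^2$, so \eqref{eq:goal} is unaffected. Proposition \ref{prop:crit} and Corollary \ref{cor:crit} apply verbatim to the modified pair. We may therefore assume
\begin{equation}\label{eq:diff}
u_1-u_2=E_k*B\ \text{ on }\R_+,\qquad \sup_{t\le T}\|B(t)\|_2+\sup_{-\tau_2\le t\le T}\|u_2(t)\|_2\le C .
\end{equation}
Given $s$, \emph{we move the origin of time to $s$}, and keep the name $T$ for the final time.

\subsection{The case $\beta>\alpha-\frac12$}
Here $|\gamma|<\frac12$. Let $\varphi$ be a smooth probability density with support in $(0,\frac12)$, and put
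\[
\overline E=\varphi*E_k,\qquad \widetilde E=E_k-\varphi*\overline E .
\]
By \eqref{eq:ML}, $E_k$ is Bochner integrable in $L(H)$. We can thus choose $\varphi$ with $\ell\|\widetilde E\|_{L^1}<1$. The same bounds give
\begin{equation}\label{eq:smooth}
\|A\overline E^{(j)}(t)\|\le C(1+t)^{-1-j-\alpha}\quad(j=0,1),\qquad \|\widetilde E(t)\|\le Ct^{-2-\alpha}\quad(t\ge2).
\end{equation}
For $t\le1$, the first estimate uses $A\overline E^{(j)}=\varphi^{(j+1)}*A\int_0^\cdot E_k\,dr$.

\emph{Step 1: the controlled solution.} Let
\[
B_-=\1_{(-\infty,0)}B,\qquad Y_-=\1_{\R_+}(\overline E*B_-),\qquad \zeta=E_k*B_--\varphi*Y_- .
\]
For $t\ge1$ we have $\zeta(t)=\widetilde E*B_-(t)$. Hence $\|\zeta(t)\|_2\le C(1+t)^{-1-\alpha}$ on $\R_+$. Let $z$ solve, on $\R_+$,
\[
z=\zeta+\widetilde E*B_+,\qquad B_+=\1_{\R_+}\big(F(u_2+z)-F(u_2)\big).
\]
Iterating $\|z\|_2\le\|\zeta\|_2+\ell\|\widetilde E\|*\|z\|_2$, we find $\|z(t)\|_2\le g_1(t)$ for a fixed $g_1\in L^1(\R_+)$ that tends to zero.

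Put $Y_+=\overline E*B_+$, $Y=Y_-+Y_+$ and
\[
v=\1_{[0,T]}\,\Sigma^-\big(D^{-\gamma}\varphi*AY-D^\beta\varphi*Y\big).
\]
This control is adapted. By \eqref{eq:laplace}, $E_h*\Sigma v=-\varphi*Y$ on $[0,T]$. Therefore $z=E_k*(B_-+B_+)+E_h*\Sigma v$ on $[0,T]$, which means that $u_1^v=u_2+z$ there.

\emph{Step 2: the energy.} Let $\theta\in\{-\gamma,\beta\}$. We show that $\|D^\theta\varphi*X(t)\|_2$ is bounded by a fixed function in $L^2(\R_+)$ for each $X\in\{Y_\pm,AY_\pm\}$. For every real $\nu$ we have $|D^\nu\varphi(t)|\le C_\nu(1+t)^{-1-\nu}$. As $\theta>-\frac12$, this gives $D^\theta\varphi\in L^2(\R_+)$.

For $X\in\{Y_+,AY_+\}$, the function $\|X\|_2$ is bounded by $C(1+\cdot)^{-1-\alpha}*g_1\in L^1(\R_+)$. Young's inequality settles this case.

For $X\in\{Y_-,AY_-\}$, estimate \eqref{eq:smooth} gives $\|X^{(j)}(t)\|_2\le C(1+t)^{-j-\alpha}$ for $t>0$ and $j=0,1$. Integration by parts on $[0,t/2]$ yields
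\begin{align*}
D^\theta\varphi*X(t)=D^{\theta-1}\varphi(t/2)X(t/2)&+\int_0^{t/2}D^{\theta-1}\varphi(r)X'(t-r)dr\\
&+\int_{t/2}^tD^\theta\varphi(r)X(t-r)dr .
\end{align*}
Consequently,
\[
\|D^\theta\varphi*X(t)\|_2\le C\log(2+t)\,(1+t)^{-\min(\alpha+\theta,\,1+\alpha,\,1+\theta)}.
\]
This is square integrable, because $\alpha+\theta\ge\beta>\frac12$ and $1+\theta\ge1-\gamma>\frac12$. Corollary \ref{cor:crit} gives \eqref{eq:goal}.

\subsection{The case $\beta\le\alpha-\frac12$}
Now $1<\alpha<2$ and $\gamma\ge\frac12$. Fix $\e>0$. We verify the hypothesis of Proposition \ref{prop:crit}. Times $L_0$ and $L_1=L_0+1$ will be fixed in Step 3, and $L\ge L_1$ will be chosen last. After Step 1, constants may depend on $\e$, but never on $L$.

\emph{Step 1: cutting off the difference.} Let $z=E_k*B$ on $\R$. Since $E_k(0+)=0$ and $\|E_k'\|\in L^1(\R_+)$, both $z$ and $z'=E_k'*B$ are bounded in $L^2(\Omega)$ on $(-\infty,1]$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
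\begin{equation}\label{eq:cut}
\chi z=E_k*(\chi B+c),
\end{equation}
where
\[
c(t)=\frac1{\Gamma(-\alpha)}\int_0^\infty\big[(\chi(t-r)-\chi(t))z(t-r)+r\chi'(t)z(t)\big]\frac{dr}{r^{1+\alpha}} .
\]
To see this, suppose first that $B$ is smooth with values in some $P_nH$. Then $(D^\alpha-A)z=B$, and Marchaud's formula
\[
D^\alpha z(t)=\frac1{\Gamma(-\alpha)}\int_0^\infty\big(z(t-r)-z(t)+rz'(t)\big)\frac{dr}{r^{1+\alpha}}
\]
shows that $c=D^\alpha(\chi z)-\chi D^\alpha z$. This gives \eqref{eq:cut}. The general case follows by approximating $B$ in $L^2_{loc}$.

The process $c$ vanishes for $t\le0$, and $c(t)$ is $\F_{t\wedge1}$-measurable. The square bracket above is $O(r^2\wedge r)$ in $L^2(\Omega)$. For $t\ge1$ it equals $\chi(t-r)z(t-r)$. Hence $\|c(t)\|_2\le C(1+t)^{-\alpha}$. In particular,
\[
y=\int_0^\infty\big(\chi B+c-F(u_2+\chi z)+F(u_2)\big)dt
\]
is $\F_1$-measurable and $\|y\|_2\le C$.

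\emph{Step 2: merging the solutions.} A \emph{perturbation} is a random function $\psi\in C^2(\R;D(A))$ with support in $[1,L_1]$. We write
\[
[\psi]=\|A\psi\|_{C^2},\qquad \Psi(\psi)=\int_1^{L_1}\big(A\psi+F(u_2+\psi)-F(u_2)\big)dt .
\]
Every perturbation satisfies
\[
\psi=E_k*(D^\alpha-A)\psi,\qquad \|D^\alpha\psi(t)\|\le C[\psi](1+t)^{-1-\alpha},\qquad \int_0^\infty D^\alpha\psi\,dt=0 .
\]
Given perturbations $\psi_1,\psi_2$, define on $\R_+$
\begin{align*}
\widetilde u_1&=u_2+\chi z+\psi_1, & p_1&=\chi B+c+(D^\alpha-A)\psi_1-F(\widetilde u_1)+F(u_2),\\
\widetilde u_2&=u_2+\psi_2, & p_2&=(D^\alpha-A)\psi_2-F(\widetilde u_2)+F(u_2).
\end{align*}
For $t<0$ we set $\widetilde u_i=u_i$ and $p_i=0$. By \eqref{eq:diff} and \eqref{eq:cut},
\[
\widetilde u_i-u_i=E_k*\big(F(\widetilde u_i)-F(u_i)+p_i\big).
\]
By \eqref{eq:laplace}, $E_k*p_i=E_h*D^{-\gamma}p_i$. So $\widetilde u_i$ solves the equation of $u_i$ with $dW$ replaced by $dW+\Sigma^-D^{-\gamma}p_i\,dt$, and $\widetilde u_1=\widetilde u_2$ on $[L_1,\infty)$.

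Let $q=p_1-p_2$ and suppose that $\|[\psi_i]\|_2\le C$. Then $\|p_i(t)\|_2\le C(1+t)^{-\alpha}$ and
\begin{equation}\label{eq:moment}
\int_0^\infty q\,dt=y-\Psi(\psi_1)+\Psi(\psi_2).
\end{equation}
On any event $\Omega_*$ on which this integral vanishes,
\begin{align*}
\Gamma(\gamma)D^{-\gamma}q(t)=\int_0^{t/2}\big((t-r)^{\gamma-1}-t^{\gamma-1}\big)q(r)dr&-t^{\gamma-1}\int_{t/2}^\infty q(r)dr\\
&+\int_{t/2}^t(t-r)^{\gamma-1}q(r)dr .
\end{align*}
Since $1<\alpha<2$, each term is $O(t^{\gamma-\alpha})$ in $L^2(\Omega)$. Thus
\begin{equation}\label{eq:tail}
\|\1_{\Omega_*}D^{-\gamma}q(t)\|_2\le Ct^{-\beta},\qquad t\ge1 .
\end{equation}
The next three steps construct perturbations for which \eqref{eq:moment} vanishes with high probability.

\emph{Step 3: adjusting the low modes.} Let $\Phi(x)=Ax+F(x)-F(0)$. We claim that $\Phi(D(A))$ spans a dense subspace of $H$. Suppose that $x^*\ne0$ is orthogonal to it. Then $|\langle x^*,Ax\rangle|\le\ell\|x^*\|\|x\|$ on $D(A)$. So $x^*\in D(A)$, and $\langle Ax^*,x\rangle+\langle x^*,F(x)\rangle$ is constant on $H$. For the original solution $u=u(\cdot;\xi_1)$, the resolvent equations give
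\[
\langle x^*,u-\xi_1\rangle=k*\big(\langle Ax^*,u-\xi_1\rangle+\langle x^*,F(u)\rangle\big)+h*\langle\Sigma^*x^*,dW\rangle .
\]
The first term on the right depends only on $\xi_1$. The second is independent of it and has variance $\|\Sigma^*x^*\|^2\int_0^th^2dr\to\infty$. This contradicts the boundedness of $u$, and the claim follows.

Fix a projection $P=P_N\neq0$ with $\ell\|A^{-1}(I-P)\|\le\frac1{16}$. By the claim, there are finitely many points $x_j\in D(A)$ and linear functionals $\lambda_j$ on $PH$ with
\[
\Big\|\sum_j\lambda_j(a)\Phi(x_j)-a\Big\|\le\frac{\|a\|}8,\qquad a\in PH .
\]
Using $\|y\|_2\le C$, choose $M$ with $\P(\|y\|>M/8)\le\e$. Let $\mathbb B$ be the closed ball of radius $M$ in $PH$.

For $a\in\mathbb B$, define a smooth deterministic path $\phi^a$ as follows. Each $j$ is given its own time slot, independent of $a$. In this slot the path moves from $0$ to $x_j$, rests there for the time $M\|\lambda_j\|+\lambda_j(a)$, and returns to $0$. The two transitions have fixed profiles, and the path is zero otherwise. All slots fit into an interval $[1,L_0]$. Then $[\phi^a]\le C$, the map $a\mapsto A\phi^a$ is Lipschitz into $L^1(\R;H)$, and
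\[
\int\big(\Phi(\phi^a)-\Phi(\phi^0)\big)dt=\sum_j\lambda_j(a)\Phi(x_j).
\]

Next we approximate $u_2$ by an adapted perturbation. By \eqref{eq:ui} and \eqref{eq:diff}, for $t\in[1,L_0]$ and $r\in[0,1]$,
\begin{align*}
\|(I-P_n)(u_2(t)-\xi(\infty))\|_2&\le C\|(I-P_n)E_k\|_{L^1}+C\|(I-P_n)E_h\|_{L^2}+o(1),\\
\|u_2(t)-u_2(t-r)\|_2&\le C\|E_k-E_k(\cdot-r)\|_{L^1}+C\|E_h-E_h(\cdot-r)\|_{L^2}+o(1),
\end{align*}
where $E_h$ is measured in the Hilbert--Schmidt norm. The norms on the right tend to zero as $n\to\infty$ and $r\to0$. Let
\[
\overline u=\varphi*(\1_{[1,L_0-\delta]}P_nu_2),
\]
where $\varphi$ is a smooth probability density supported in $(0,\delta)$. By the two estimates, $n$, $\delta$ and $\varphi$ can be fixed, independently of $s$, $T$ and large $\tau_i$, so that the event
\[
\Omega_*=\Big\{\|y\|\le\frac M8,\quad 2\ell\int_1^{L_0}\|u_2-\overline u\|dt\le\frac M8\Big\}
\]
has probability at least $1-2\e$. Note that $\|[\overline u]\|_2\le C$.

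Put $\Psi_0=\Psi(\phi^0-\overline u)$ and
\[
r_2(a)=\Psi(\phi^a-\overline u)-\Psi_0,\qquad r_1(a)=r_2(a)-y .
\]
These maps are $\F_{L_0}$-measurable and Lipschitz in $a$ with a deterministic constant, and $r_2(0)=0$. The vector $r_2(a)$ differs from $\int(\Phi(\phi^a)-\Phi(\phi^0))dt$ by at most $2\ell\int_1^{L_0}\|u_2-\overline u\|dt$. Hence
\begin{equation}\label{eq:near}
\|r_i(a)-a\|\le\tfrac38M\qquad\text{on }\Omega_*,\text{ for all }a\in\mathbb B .
\end{equation}

\emph{Step 4: removing the high modes.} For $j\ge0$, let $I_j=[L_1-2^{-j},L_1-2^{-j-1}]$. Let $\varphi_j$ be a smooth probability density supported in $I_j$ with $\|\varphi_j\|_{C^2}\le C8^j$. For $\eta\in(I-P)H$, set $\eta_0=\eta$ and
\[
f_j=\int_{I_j}\big(F(u_2+\varphi_jA^{-1}\eta_j)-F(u_2)\big)dt,\qquad \eta_{j+1}=-(I-P)f_j .
\]
As functions of $\eta$, both $\eta_j$ and $f_j$ vanish at $0$. By the choice of $P$, they are Lipschitz with constants $16^{-j}$ and $16^{-j-1}$. Therefore $\vartheta^\eta=\sum_j\varphi_jA^{-1}\eta_j$ is an adapted perturbation, supported in $[L_0,L_1]$, with $[\vartheta^\eta]\le C\|\eta\|$. Moreover,
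\[
\Psi(\vartheta^\eta)=\sum_j(\eta_j+f_j)=\eta+S(\eta),\qquad S(\eta)=P\sum_jf_j ,
\]
where $S(0)=0$ and $S$ is Lipschitz with constant $\frac1{15}$.

For $a\in\mathbb B$ and $i=1,2$, define
\[
\psi_i^a=\phi^a-\overline u+\vartheta^{-(I-P)r_i(a)},\qquad J_i(a)=Pr_i(a)+S\big(-(I-P)r_i(a)\big)\in PH .
\]
Each $\psi_i^a$ is adapted, and $\|\sup_a[\psi_i^a]\|_2\le C$. As $\Psi$ is additive over perturbations whose supports do not overlap,
\[
\Psi(\psi_1^a)-y=\Psi_0+J_1(a),\qquad \Psi(\psi_2^a)=\Psi_0+J_2(a).
\]
For $\psi_i=\psi_i^{a_i}$, the integral \eqref{eq:moment} thus equals $J_2(a_2)-J_1(a_1)$. The maps $J_i$ are Lipschitz with a deterministic constant. By \eqref{eq:near}, on $\Omega_*$ they satisfy
\[
\|J_i(a)-a\|\le\tfrac{16}{15}\cdot\tfrac38M<\tfrac12M,\qquad a\in\mathbb B .
\]

\emph{Step 5: matching.} Let $\mathfrak m$ be uniformly distributed on $\frac12\mathbb B$. On $\Omega_*$, the continuous map $a\mapsto\mathfrak m+a-J_i(a)$ sends $\mathbb B$ into itself. By Brouwer's theorem, the equation $J_i(a_i)=\mathfrak m$ has a nonempty compact set of solutions $a_i\in\mathbb B$. We take the lexicographically smallest one, and set $a_i=0$ outside $\Omega_*$. Then $a_i$ is $\F_{L_1}\vee\sigma(\mathfrak m)$-measurable, and \eqref{eq:moment} vanishes on $\Omega_*$.

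A Lipschitz map of $PH$ increases Lebesgue measure at most by a constant factor. For $\omega\in\Omega_*$ and Borel sets $\Lambda\subset\mathbb B$, it follows that
\begin{equation}\label{eq:dom}
\P(a_i\in\Lambda\,|\,\omega)\le\P(\mathfrak m\in J_i(\Lambda)\,|\,\omega)\le C\,\mathrm{Leb}(\Lambda).
\end{equation}

\emph{Step 6: conclusion.} Let $p_i^a$ be $p_i$ with $\psi_i=\psi_i^a$, and put
\[
v_i^a=\1_{[0,L_1]}\Sigma^-D^{-\gamma}p_i^a,\qquad \widehat v_i=v_i^{a_i},\qquad w=\1_{\Omega_*}\1_{(L_1,\infty)}\Sigma^-D^{-\gamma}(p_1^{a_1}-p_2^{a_2}).
\]
For deterministic $a$, the control $v_i^a$ is adapted and $\E\int\|v_i^a\|^2dt\le C$. So $\Ent(\P^{v_i^a}|\P)\le C$. The controls $\widehat v_i$ anticipate, but \eqref{eq:dom} and Fubini's theorem give
\[
\P^{\widehat v_i}\le\P^{v_i^0}+C\int_{\mathbb B}\P^{v_i^a}da .
\]
Hence $\P^{\widehat v_i}\ll\P$. By \eqref{eq:pinsker}, for every $\e'>0$ there is $R'=R'(\e,\e')$ with $\P^{\widehat v_i}\le R'\P+\e'$.

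The control $w$ is $\F_{L_1}\vee\sigma(\mathfrak m)$-measurable, and $\|w(t)\|_2\le Ct^{-\beta}$ by \eqref{eq:tail}. Let
\[
v_1=\widehat v_1+w\1_{[0,L]},\qquad v_2=\widehat v_2 .
\]
Since $\beta>\frac12$, the bounds \eqref{eq:ent} and \eqref{eq:pinsker} give
\[
\Ent(\P^{v_1}|\P^{\widehat v_1})\le C,\qquad \P^{\widehat v_1+w}\ll\P^{v_1},\qquad \|\P^{\widehat v_1+w}-\P^{v_1}\|\le CL^{1/2-\beta}.
\]
In particular, $\P^{v_1}\le R''\P^{\widehat v_1}+\e/2$ for some $R''=R''(\e)>1$. Taking $\e'=\e/(2R'')$, we see that $v_1,v_2$ are $(R,\e)$-controls on $[0,L]$ with $R=R'R''$.

Finally, $u_1^{\widehat v_1+w}=u_2^{\widehat v_2}$ on $[L_1,\infty)$ on the event $\Omega_*$. To see this, restart the equations for $\widetilde u_1,\widetilde u_2$ at time $L_1$, and regard the past, the noise and the shift together as a forcing term. The two solutions agree after $L_1$, so the two forcing terms agree. They still agree after $\1_{(L_1,\infty)}\Sigma^-D^{-\gamma}p_2^{a_2}$ is subtracted from both shifts. The resulting shifts are $\widehat v_1+w$ and $\widehat v_2$, and pathwise uniqueness gives the claim. Therefore
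\[
d(u_1^{v_1}(T),u_2^{v_2}(T))\le CL^{1/2-\beta}+2\P(\Omega_*^c)\le5\e
\]
for large $L$. As $\e$ was arbitrary, Proposition \ref{prop:crit} gives \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:2}. \qed

\appendix

\section{Auxiliary estimates}

\subsection{A one-dimensional Volterra inequality}

\begin{Lemma}\label{lem:gain}
Let $(a,b)$ be subcritical. There are $C>0$ and $0\le\varrho\in L^1(\R_+)$ with the following property. If $x,f\ge0$ are locally bounded and $x\le f+a*x+(b^2*x^2)^{1/2}$, then $x^2\le C(f^2+\varrho*f^2)$.
\end{Lemma}

\begin{proof}
Let $\kappa=\|a\|_{L^1}+\|b\|_{L^2}$. We have $(a*x)^2\le\|a\|_{L^1}\,a*x^2$. The Cauchy--Schwarz inequality with weights $1-\kappa$, $\|a\|_{L^1}$, $\|b\|_{L^2}$ therefore gives
\[
x^2\le\frac{f^2}{1-\kappa}+\rho*x^2,\qquad \rho=a+\frac{b^2}{\|b\|_{L^2}},
\]
where $0/0=0$. Since $\|\rho\|_{L^1}=\kappa<1$, iteration proves the assertion with $\varrho=\sum_{j\ge1}\rho^{*j}$.
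\end{proof}

\subsection{Fractional resolvents}
Let $A$ and $k$ be as in Theorem \ref{thm:2}. In terms of Mittag-Leffler functions,
\[
E_k^{(j)}(t)=t^{\alpha-1-j}E_{\alpha,\alpha-j}(t^\alpha A)\quad(j=0,1),\qquad A\int_0^tE_k(r)dr=E_{\alpha,1}(t^\alpha A)-I .
\]
For $\alpha\in(0,2)$ and $\theta\in\R$ one has $E_{\alpha,\theta}(-x)=x^{-1}/\Gamma(\theta-\alpha)+O(x^{-2})$ as $x\to\infty$, see \cite[Theorem 1.4]{Pod}. The leading term vanishes for $\theta=\alpha-j$, so $|E_{\alpha,\alpha-j}(-x)|\le C(1+x)^{-2}$ on $\R_+$. It follows that, for $j=0,1$,
\begin{equation}\label{eq:ML}
\begin{gathered}
\|E_k^{(j)}(t)\|\le Ct^{\alpha-1-j}(1+t)^{-2\alpha},\qquad \|AE_k^{(j)}(t)\|\le Ct^{-1-j-\alpha},\\
\Big\|A\int_0^tE_k(r)dr\Big\|\le C,\qquad \|(I-P_n)E_k\|_{L^1}\le C\|A^{-1}(I-P_n)\| .
\end{gathered}
\end{equation}

\end{document}
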